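\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\SX}{\mathcal S_X}
\newcommand{\PX}{\mathcal P_X}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\Ga}{\Gamma}
\newcommand{\lam}{\lambda}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SR}{\operatorname{SR}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Countable subsets of infinite symmetric groups\\ and partition monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Ga$ be a countable acylindrically hyperbolic group and $X$ an infinite set. We show that $\Ga$ contains a sequence of elements that can be sent to any given sequence of permutations of $X$ by a homomorphism $\Ga\to\SX$. Thus the Sierpi\'nski--Galvin theorem on countable sets of permutations survives when the generators are required to satisfy the relations of $\Ga$. For instance, every countable subset of $\SX$ lies in a subgroup with Kazhdan's property~(T), and in a $(2,3,7)$-generated subgroup. This follows from an extension theorem: if $H$ is hyperbolically embedded in a countable group, then every action of $H$ on an infinite set in which finitely many specified elements have no fixed points extends to an action of the whole group \emph{on the same set}. For quasiconvex subgroups of torsion-free hyperbolic groups, this property is equivalent to malnormality. We also transfer the first result to the partition monoid $\PX$, and prove that $\PX$ has Sierpi\'nski rank $2$, as predicted by East.
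\end{abstract}

\section{Introduction}

Sierpi\'nski \cite{Sie} proved in 1935 that countably many self-maps of an infinite set $X$ can always be written as composites of just two, and Banach \cite{Ban} gave a short proof in the same year. The least number of generators that suffices in this sense for all countable subsets of a semigroup $S$ is now called the \emph{Sierpi\'nski rank} $\SR(S)$. Galvin \cite{Gal} showed that the symmetric group $\SX$ has Sierpi\'nski rank $2$, and that its two generators can be given certain finite orders. The value $2$ is also known for the symmetric inverse monoid \cite{HP} and the partial Brauer monoid \cite{EastPB}. All of these lie inside the partition monoid $\PX$. East \cite{East} proved that $\PX$ is generated by $\SX$ and two further elements, deduced from Galvin's theorem that $\SR(\PX)\leq4$, and predicted that the true value is $2$.

In results of this kind, the words expressing the given elements can usually be chosen in advance. Such a list of words is a \emph{universal sequence}; see \cite{HJMP} for the history and the link with the Bergman property, and \cite{Sch} for a recent use of Galvin's method. By work of Lyndon \cite{Lyn} and of Dougherty and Mycielski \cite{DM}, a single nontrivial group word takes every value in $\SX$ if and only if it is not a proper power. The corresponding classification problem for sequences is raised in \cite{HJMP}.

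For $\SX$, these are all cases of one question. Given groups $H\leq\Ga$, which actions of $H$ on $X$ extend to actions of $\Ga$ on $X$? In the results above, $\Ga$ is free or a free product of cyclic groups, so the generators can be defined independently of one another. We show that this independence is unnecessary, and that a weak form of negative curvature is enough. Our main theorem is the following.
\begin{quote}
\emph{If $H$ is a hyperbolically embedded subgroup of a countable group $\Ga$, then there is a finite set $\Phi\sub H\sm\{1\}$ such that every action of $H$ on an infinite set $X$ in which no element of $\Phi$ has a fixed point extends to an action of $\Ga$ on $X$.}
\end{quote}
We deduce that every countable acylindrically hyperbolic group contains a universal sequence for $\SX$, with no restriction on fixed points. This class includes the non-elementary hyperbolic groups, the mapping class groups of closed orientable surfaces of positive genus, and $\operatorname{Out}(F_n)$ for $n\geq2$; see \cite{Osin}.

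The closest earlier results for these groups concern quotients and transitivity. The Dehn filling theorem \cite{OsinFill,GM,DGO} shows that a quotient map of $H$ that kills no element of a certain finite set extends to $\Ga$. It follows that every countable group embeds in a quotient of any acylindrically hyperbolic group \cite{DGO}, as Olshanskii \cite{Ols} had shown in the hyperbolic case. Hull and Osin \cite{HO} proved that countable acylindrically hyperbolic groups have highly transitive actions with finite kernel. None of these results prescribes the action of a subgroup on the whole of the underlying set. An action of $H$ can always be induced to $\Ga$, but this adds new points, and the difficulty is to do without them.

Section \ref{sect:prelim} collects the definitions and the published results that we need. In Section~\ref{sect:proj} we study projections between the cosets of $H$, and in Section~\ref{sect:ext} we use them to prove the extension theorem (Theorem~\ref{main}). Section~\ref{sect:eq} gives a converse for torsion-free hyperbolic groups (Theorem~\ref{malnormal}), and classifies the finite systems of word equations that are solvable in $\SX$ whenever short words in the right-hand sides have no fixed points (Corollary~\ref{words}). In Section~\ref{sect:univ} we construct universal sequences for $\SX$ and $\PX$ (Theorem~\ref{universal}), and decide which orders can be imposed on Galvin's two generators and their product (Corollary~\ref{triangle}). Finally, Section~\ref{sect:SR} shows that $\SR(\PX)=2$ (Theorem~\ref{SR}).

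Permutations and partial transformations act on the right, while auxiliary functions such as projections and labellings are written on the left. We put $\N=\{0,1,2,\ldots\}$, and we use the Axiom of Choice freely.

\section{Preliminaries}\label{sect:prelim}

Here we name the extension property, and recall what we need about hyperbolically embedded subgroups and partition monoids.

Let $H\leq\Ga$ be groups and let $\Phi\sub H\sm\{1\}$. An action of $H$ is \emph{$\Phi$-free} if no element of $\Phi$ fixes a point. We say that $H$ has the \emph{extension property} in $\Ga$ if there is a finite such $\Phi$ for which every $\Phi$-free action of $H$ on an infinite set $X$ is the restriction of an action of $\Ga$ on $X$. For countable groups, the next lemma lets us assume that $X$ is countable.

\begin{lemma}\label{countable}
An infinite set on which a countable group acts is a disjoint union of countably infinite invariant subsets.
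\end{lemma}

\begin{proof}
Each orbit is countable. If there are finitely many orbits, there is nothing to prove. Otherwise, partition the set of orbits into countably infinite classes.
\end{proof}

Suppose $\Ga$ is generated by $S\cup H$, where $S$ may be infinite, and let $\Delta$ be the Cayley graph of $\Ga$ with respect to the disjoint union $S\sqcup H$. An edge labelled by a letter of $H$ is an \emph{$H$-edge}. Its endpoints belong to one left coset $Y$ of $H$, and we say that it lies \emph{in} $Y$. Following \cite{DGO}, $H$ is \emph{hyperbolically embedded} in $\Ga$ if $S$ can be chosen so that $\Delta$ is Gromov hyperbolic and, for each $n$, only finitely many elements of $H$ can be reached from $1$ by paths of length at most $n$ having no $H$-edge in the coset $H$.

We use this definition only through the following consequence. It is the standard bound on isolated components of geodesic polygons, stated for polygons with at most six sides.

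\begin{lemma}[{See \cite[Section 4.2]{DGO}}]\label{isolated}
Let $H$ be hyperbolically embedded in $\Ga$, with $\Delta$ as above. There is a finite set $E\sub H$ with the following property. Suppose a closed path in $\Delta$ consists of at most six geodesic segments, one of which is an $H$-edge from $y$ to $y'$ in a coset $Y$. If the path has no other $H$-edge in $Y$, then $y^{-1}y'\in E$. \qed
\end{lemma}

By \cite[Theorem 1.2]{Osin}, a group is \emph{acylindrically hyperbolic} if and only if it has a proper infinite hyperbolically embedded subgroup. The reader may take this as the definition.

\begin{thm}[{See \cite[Theorem 2.24]{DGO} and \cite[Lemma 5.10]{Hull}}]\label{freesub}
An acylindrically hyperbolic group $\Ga$ has a largest finite normal subgroup $K$, and $\Ga/K$ contains a hyperbolically embedded free subgroup of each finite rank. \qed
\end{thm}

\begin{thm}[{See \cite{Gal} and the introduction of \cite{HJMP}}]\label{galvin}
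There are group words $w_n$ $(n\in\N)$ in two letters such that, for every infinite set $X$ and all $\pi_n\in\SX$, there exist $\sigma,\tau\in\SX$ with $w_n(\sigma,\tau)=\pi_n$ for all $n$. \qed
\end{thm}

The elements of the \emph{partition monoid} $\PX$ are the set partitions of $X\cup X'$, where $X'=\{x':x\in X\}$ is a disjoint copy of $X$. Points of $X$ are called upper, and points of $X'$ lower. To form $\alpha\beta$, identify the lower points of $\alpha$ with the upper points of $\beta$, merge all blocks that are linked by a chain of overlaps, and delete the identified points.

We regard a partial transformation $f$ of $X$ as the partition with blocks $yf^{-1}\cup\{y'\}$, for $y\in\im(f)$, and all other blocks singletons. If $f$ is injective and $g$ is any partial transformation, then their product in $\PX$ is their composite. In particular, $\SX\sub\PX$. We need two special cases of East's results.

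\begin{prop}[{See \cite[Proposition 10 and its proof, and Proposition 14]{East}}]\label{east}
Let $X$ be infinite.
\begin{itemize}
\item[\emph{(i)}] There exist $\alpha,\beta\in\PX$ with $\PX=\alpha\SX\beta$.
\item[\emph{(ii)}] Let $\alpha$ be obtained from an injection $X\to X$ by joining some of its lower singletons into $|X|$ disjoint pairs. Let $f$ be a partial transformation that is undefined at $|X|$ points and has $|yf^{-1}|=|X|$ for all $y\in X$. Then $\SX\cup\{\alpha,f\}$ generates $\PX$ as a semigroup. \qed
\end{itemize}
\end{prop}

\section{Projections between cosets}\label{sect:proj}

In this section and the next, $H$ is a hyperbolically embedded subgroup of a countable group~$\Ga$, and $\Delta$ and $E$ are as in Lemma \ref{isolated}. We write $\C$ for the set of left cosets of $H$. Our first aim is to turn Lemma \ref{isolated} into a few combinatorial rules about $\C$.

Choose a function $|\cdot|:H\to\N$ with $|1|=0$, $|h^{-1}|=|h|$ and $|hh'|\leq|h|+|h'|$, such that each set
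\[
H_n=\{h\in H:|h|\leq n\}
\]
is finite. For example, enumerate $H$, give the $k$th element and its inverse weight $k$ for $k\geq1$, and take weighted word length. The \emph{distance} between points $y,y'$ of the same coset is $|y^{-1}y'|$, and diameters always refer to this distance. Fix $\theta\geq1$ with $E\sub H_\theta$.

Let $Y,Z\in\C$ be distinct. A \emph{bridge} between them is a shortest path in $\Delta$ from one to the other, and we denote its length by $\delta(Y,Z)$. A bridge has just one vertex in each of $Y$ and $Z$, so it has no $H$-edge in either. Let $p_Y(Z)$ be the nonempty set of endpoints in $Y$ of these bridges. For cosets $A,B\neq Y$ and for $W\sub\C$, put
\[
d_Y(A,B)=\diam\big(p_Y(A)\cup p_Y(B)\big)\qquad\text{and}\qquad p_Y(W)=\bigcup_{Z\in W\sm\{Y\}}p_Y(Z).
\]
Each $d_Y$ is symmetric and satisfies the triangle inequality. All these notions are compatible with left multiplication by $\Ga$.

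\begin{lemma}\label{proj}
Let $A,B,Y\in\C$ with $A,B\neq Y$.
\begin{itemize}
\item[\emph{(\ref{proj}.1)}] $\diam p_Y(A)\leq\theta$.
\item[\emph{(\ref{proj}.2)}] If $d_Y(A,B)>\theta$, then $A\neq B$, $p_A(B)=p_A(Y)$ and $\delta(A,B)=\delta(A,Y)+1+\delta(Y,B)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take bridges from $A$ to distinct points $y,y'\in Y$. Close them up with the $H$-edge from $y$ to $y'$ and, if needed, an $H$-edge in $A$. Lemma \ref{isolated} gives (\ref{proj}.1).

Now suppose $d_Y(A,B)>\theta$. By (\ref{proj}.1), we have $A\neq B$, and there are $y\in p_Y(A)$ and $y'\in p_Y(B)$ with $y^{-1}y'\notin H_\theta$. Let $q$ be any bridge from $B$ to $A$. Form a closed path from a bridge from $A$ to $Y$ ending at $y$, the $H$-edge from $y$ to $y'$, a bridge from $Y$ to $B$ starting at $y'$, at most one $H$-edge in $B$, the path $q$, and at most one $H$-edge in $A$. By Lemma~\ref{isolated}, this path has a second $H$-edge in $Y$, which must belong to $q$. Hence
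\[
\delta(A,B)\geq\delta(A,Y)+1+\delta(Y,B).
\]
On the other hand, any bridge from $A$ to $Y$ can be joined to a bridge from $Y$ to $B$ by at most one edge. So equality holds, and every such concatenation is a bridge, giving $p_A(Y)\sub p_A(B)$. Equality also shows that the part of $q$ after its $H$-edge in $Y$ is a bridge from $Y$ to $A$, giving $p_A(B)\sub p_A(Y)$.
\end{proof}

Call distinct cosets $A,B$ \emph{adjacent} if $d_Y(A,B)\leq\theta$ for all $Y\in\C\sm\{A,B\}$.

\begin{lemma}\label{connected}
The adjacency graph on $\C$ is connected.
\end{lemma}

\begin{proof}
If distinct $A,B$ are not adjacent, then (\ref{proj}.2) gives a coset $Y$ for which $\delta(A,Y)$ and $\delta(Y,B)$ are both less than $\delta(A,B)$. Now use induction on $\delta(A,B)$.
\end{proof}

A sequence $Z_0,\ldots,Z_m$ of cosets is \emph{$\kappa$-straight} if consecutive terms are distinct and $d_{Z_i}(Z_{i-1},Z_{i+1})>\kappa$ for $0<i<m$. The reverse of such a sequence is also $\kappa$-straight.

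\begin{lemma}\label{straight}
Let $m\geq1$.
\begin{itemize}
\item[\emph{(\ref{straight}.1)}] If $Z_0,\ldots,Z_m$ is $\theta$-straight, then $Z_0\neq Z_m$ and $p_{Z_0}(Z_m)=p_{Z_0}(Z_1)$.
\item[\emph{(\ref{straight}.2)}] If $Z_0,\ldots,Z_m$ is $2\theta$-straight and the coset $Y$ is not one of its terms, then $d_Y(Z_0,Z_m)=d_Y(Z_i,Z_{i+1})$ for some $i<m$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (\ref{straight}.1) is trivial for $m=1$. For $m\geq2$, induction gives $Z_1\neq Z_m$ and $p_{Z_1}(Z_m)=p_{Z_1}(Z_2)$. So $d_{Z_1}(Z_0,Z_m)>\theta$, and (\ref{proj}.2) applies.

For (\ref{straight}.2), take the largest $i<m$ for which $Z_0,\ldots,Z_i,Y$ is $\theta$-straight; note that $i=0$ has this property. Applying (\ref{straight}.1) to the reversed sequence gives $p_Y(Z_0)=p_Y(Z_i)$. If $i+1<m$, then $d_{Z_{i+1}}(Z_i,Y)\leq\theta$ by maximality, and so $d_{Z_{i+1}}(Y,Z_{i+2})>\theta$. Thus $Y,Z_{i+1},\ldots,Z_m$ is $\theta$-straight, as it also is when $i+1=m$. Hence $p_Y(Z_m)=p_Y(Z_{i+1})$.
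\end{proof}

\begin{rem}
The ideas in this section are known. Systems of projections were introduced in \cite{BBF}, and exact equalities like that in (\ref{proj}.2) are used in \cite{BBFS}. Our derivation is close to the treatment of separating cosets in \cite{HOq}. Straight sequences correspond to the canoeing paths of \cite{BDDKPS}.
\end{rem}

\section{Extending actions from $H$ to $\Ga$}\label{sect:ext}

We now prove that $H$ has the extension property; see Theorem \ref{main}. Until we reach that theorem, we assume that $H$ is infinite and $H\neq\Ga$. Choose $h_0\in H$ with $|h_0|>4\theta$, and put
\[
r=|h_0|+6\theta>10\theta\qquad\text{and}\qquad\Phi=H_r\sm\{1\}.
\]
Fix a $\Phi$-free action of $H$ on a countably infinite set $X$.

We seek a subgroup $L$ whose right cosets form an $H$-set isomorphic to $X$. Equivalently, we wish to label the elements of $\Ga$ by the points of $X$, equivariantly for $H$, so that two elements have the same label precisely when they lie in the same right coset of $L$. We will label more and more cosets of $H$, enlarging $L$ whenever labels are repeated.

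A \emph{labelling} is a triple $(L,W,\lam)$, where $L\leq\Ga$, where $W\sub\C$ is nonempty and $L$-invariant, and where $\lam:\bigcup W\to X$ satisfies
\[
\lam(\ell gh)=\lam(g)h\qquad\text{for all $\ell\in L$, $g\in\textstyle\bigcup W$ and $h\in H$.}
\]
An \emph{extension} of it is a labelling $(L',W',\lam')$ such that $L\leq L'$, $W\sub W'$ and $\lam'$ extends $\lam$. The \emph{footprint} of $(L,W,\lam)$ is the subset $\bigcup_{Y\in W}\lam(p_Y(W))$ of $X$.

A set $U\sub X$ is \emph{thin} if $X\sm UH_n$ is infinite for every $n$. Subsets of thin sets are thin. If $U$ is thin, then so is each $UH_n$, and so is the union of $U$ with a finite set. We call a labelling \emph{admissible} if
\begin{itemize}
\item[(A1)] $\lam(g)=\lam(g')$ implies $Lg=Lg'$,
\item[(A2)] $\diam p_Y(W)\leq2\theta$ for all $Y\in\C\sm W$,
\item[(A3)] $L$ acts freely on $\C\sm W$,
\item[(A4)] the footprint is thin, and
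\item[(A5)] $W\neq\C$.
\end{itemize}
We also need a local version of (A1). A labelling is \emph{separated} if
\[
\lam(gh)=\lam(g')\quad\Longrightarrow\quad Lgh=Lg'
\]
whenever $h\in H_{2\theta}$ and $g,g'\in\bigcup_{Y\in W}p_Y(W)$.

\begin{lemma}\label{twocosets}
Let $(L,W,\lam)$ be a labelling. If $\ell\in L$ fixes both a coset $A\in W$ and a coset $Y\neq A$, then $\ell=1$.
\end{lemma}

\begin{proof}
Take $g\in p_A(Y)$. Then $\ell g\in p_A(Y)$, so $\ell g=gh$ for some $h\in H_\theta$, by (\ref{proj}.1). Now $\lam(g)=\lam(\ell g)=\lam(g)h$, and $\Phi$-freeness gives $h=1$.
\end{proof}

The next proposition passes from the local condition to (A1). Neither the constant in (A2) nor the footprint grows, and this is what allows the step to be repeated indefinitely.

\begin{prop}\label{fold}
A separated labelling $(L,W,\lam)$ satisfying \emph{(A2)} and \emph{(A3)} has an extension that satisfies \emph{(A1)--(A3)} and has the same footprint.
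\end{prop}

\begin{proof}
By a \emph{copy} we mean a left coset $c=\gamma L$ of $L$ in $\Ga$. It carries the set $W_c=\gamma W$ and the map $\lam_c:\bigcup W_c\to X$ given by $\lam_c(g)=\lam(\gamma^{-1}g)$. Neither depends on the choice of $\gamma$. Distinct copies $c,c'$ \emph{match at} $Y$ if $Y\in W_c\cap W_{c'}$ and the maps $\lam_c,\lam_{c'}$ agree on $Y$.

Let $\K$ be the set of copies that can be reached from the copy $L$ by a finite chain of matches. Left multiplication by $\Ga$ preserves matching, so $L'=\{\gamma\in\Ga:\gamma L\in\K\}$ is the stabiliser of $\K$. It is therefore a subgroup containing $L$. Put $W'=L'W=\bigcup_{c\in\K}W_c$.

\medskip\noindent{\bf Stage 1.} We first show that if $c=\gamma L$ and $c'=\gamma'L$ match at $Y$, then
\[
d_Y(A,B)>2\theta\qquad\text{for all $A\in W_c\sm\{Y\}$ and $B\in W_{c'}\sm\{Y\}$.}\tag{$*$}
\]
If not, take $y\in p_Y(A)$ and $y'\in p_Y(B)$, so that $y'=yh$ with $h\in H_{2\theta}$. Then
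\[
\lam(\gamma^{-1}yh)=\lam_c(y')=\lam_{c'}(y')=\lam(\gamma'^{-1}y').
\]
Separation, applied to $g=\gamma^{-1}y$ and $g'=\gamma'^{-1}y'$, gives $L\gamma^{-1}y'=L\gamma'^{-1}y'$. Thus $c=c'$, a contradiction.

\medskip\noindent{\bf Stage 2.} Let $c,c'\in\K$ be distinct, and let $A\in W_c$ and $B\in W_{c'}$. Choose a shortest chain $c=c_0,\ldots,c_n=c'$ in which $c_{i-1}$ and $c_i$ match at some $Y_i$. We have $Y_i\neq Y_{i+1}$, since otherwise $c_{i-1}$ and $c_{i+1}$ would be equal or would match. Consider the sequence
\[
A,\ Y_1,\ \ldots,\ Y_n,\ B,
\]
omitting the first term if $A=Y_1$ and the last if $B=Y_n$. It runs from $A$ to $B$, and it is $2\theta$-straight by $(*)$.

If $A=B$, then (\ref{straight}.1) shows that the sequence has only one term. So $n=1$ and $A=Y_1$. This proves that \emph{two distinct copies in $\K$ match at any coset they share}. The maps $\lam_c$ $(c\in\K)$ therefore combine to give a map $\lam':\bigcup W'\to X$. Since $\lam_{\gamma c}(\gamma g)=\lam_c(g)$, the triple $(L',W',\lam')$ is a labelling, and it extends $(L,W,\lam)$.

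We have also shown that \emph{any distinct $A,B\in W'$ are joined by a $2\theta$-straight sequence in which each pair of consecutive terms lies in some $W_c$ with $c\in\K$}. (If $A$ and $B$ already lie in one such $W_c$, use the sequence $A,B$.)

\medskip\noindent{\bf Stage 3.} Let $A=Z_0,\ldots,Z_m=B$ be such a sequence. By (\ref{straight}.1), $p_A(B)=p_A(Z_1)$. Translating $A$ and $Z_1$ into $W$ by an element of $L'$, we see that $\lam'(p_A(B))$ lies in the original footprint. So the footprint is unchanged.

If $Y\notin W'$, then (\ref{straight}.2) gives $d_Y(A,B)=d_Y(Z_i,Z_{i+1})$ for some $i$. This is at most $2\theta$, by (A2) for a copy containing $Z_i$ and $Z_{i+1}$. Together with (\ref{proj}.1), this proves (A2) for $W'$.

For (A1), suppose $\lam'(g)=\lam'(g')$. After multiplying each of $g,g'$ on the left by an element of $L'$, we may assume that both lie in $\bigcup W$. Put $t=g'g^{-1}$. Then $\lam_{tL}(g'h)=\lam(gh)=\lam(g'h)$ for all $h\in H$. So the copies $tL$ and $L$ are equal or match at $g'H$. In either case $t\in L'$, as required.

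\medskip\noindent{\bf Stage 4.} It remains to prove (A3). Let $T$ be the bipartite graph on $\K\sqcup W'$ in which $c$ is joined to each member of $W_c$. It is connected by the definition of $\K$. If the cosets around a simple cycle of $T$ were $Y_1,\ldots,Y_n$, then $Y_1,\ldots,Y_n,Y_1$ would be $2\theta$-straight by Stage~2 and $(*)$, contrary to (\ref{straight}.1). So $T$ is a tree, and $L'$ acts on it preserving the two parts.

Suppose $\ell\in L'$ fixes some $Y\notin W'$. Left multiplication by $\ell$ permutes the set $p_Y(W')$, which is nonempty, and finite by (A2). So $\ell$ has finite order, and hence fixes a vertex of $T$. If this vertex belongs to $W'$, then $\ell=1$ by Lemma \ref{twocosets}. If it is a copy $\gamma L$, then $\gamma^{-1}\ell\gamma\in L$ fixes $\gamma^{-1}Y\notin W$, and $\ell=1$ by (A3) for $(L,W,\lam)$.
\end{proof}

We can now enlarge an admissible labelling. The new cosets receive labels that may well be in use already, but the points that matter are placed far from the footprint.

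\begin{prop}\label{grow}
Let $(L,W,\lam)$ be admissible, let $V\in\C\sm W$ be adjacent to some $A\in W$, and let $x\in X$. Then there is an admissible extension $(L',W',\lam')$ with $V\in W'$ and $x\in\im(\lam')$.
\end{prop}

\begin{proof}
We build a separated labelling, and then apply Proposition \ref{fold}.

\medskip\noindent{\bf Stage 1.} Define the $L$-invariant sets
\[
W_1=W\cup\{\ell V:\ell\in L\}\qquad\text{and}\qquad W_2=W_1\cup\{Y\in\C\sm W_1:\diam p_Y(W_1)>2\theta\}.
\]
We claim that
\[
p_Z(W_2)=p_Z(W_1)\qquad\text{for all $Z\in\C$.}\tag{$\dagger$}
\]
Indeed, let $Y\in W_2\sm W_1$ with $Y\neq Z$. There are $B,B'\in W_1$ with $d_Y(B,B')>2\theta$, and we may name them so that $d_Y(Z,B)>\theta$. By (\ref{proj}.2), $B\neq Z$ and $p_Z(Y)=p_Z(B)$. This proves $(\dagger)$. It follows that $W_2$ satisfies (A2), while (A3) is inherited from $W$.

If $Y\notin W$ and $\ell V\neq Y$, then $d_Y(\ell A,\ell V)\leq\theta$ by adjacency. So every point of $p_Y(W_1)$ is within $\theta$ of $p_Y(W)$. By (A2) and $(\dagger)$,
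\[
\diam p_Y(W_2)\leq4\theta\qquad\text{for all $Y\in\C\sm W$.}\tag{$\ddagger$}
\]

\medskip\noindent{\bf Stage 2.} Let $U$ be the footprint of $(L,W,\lam)$, and put $U_1=\bigcup_{Y\in W}\lam(p_Y(W_2))$. Let $Y\in W$ and $\ell\in L$. If $Y\neq\ell A$, then adjacency gives $\lam(p_Y(\ell V))\sub UH_\theta$. If $Y=\ell A$, then $\lam(p_Y(\ell V))$ is the finite set $\lam(p_A(V))$. By $(\dagger)$, we have $U_1\sub UH_\theta\cup\lam(p_A(V))$, so $U_1$ is thin.

We may therefore choose $z_1,z_2,\ldots\in X$ in turn so that
\[
z_n\notin\big(U_1\cup\{z_1,\ldots,z_{n-1}\}\big)H_{r+n}.
\]
If $x\notin\im(\lam)$, we take $z_1=x$. This is allowed because $\im(\lam)$ is $H$-invariant and contains $U_1$. Put $x_i=z_{2i-1}$. As the sets $H_n$ are closed under inversion,
\[
x_i\notin U_1H_r\qquad\text{and}\qquad x_i\notin x_jH_r\quad\text{for $i\neq j$.}
\]
Moreover, $U_2=U_1\cup\{x_1,x_2,\ldots\}$ is thin, since the points $z_{2n}$ are distinct and $z_{2n}\notin U_2H_n$.

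\medskip\noindent{\bf Stage 3.} Let $Y_1,Y_2,\ldots$ be representatives of the $L$-orbits on $W_2\sm W$. This list is nonempty and may be finite. Choose $g_i\in p_{Y_i}(W)$. By (A3), each element of $\bigcup(W_2\sm W)$ is uniquely of the form $\ell g_ih$ with $\ell\in L$ and $h\in H$. So we obtain an extension $(L,W_2,\lam_2)$ by setting
\[
\lam_2(\ell g_ih)=x_ih.
\]
By $(\ddagger)$, we have $p_{\ell Y_i}(W_2)\sub\ell g_iH_{4\theta}$. The new footprint is therefore contained in
\[
U_3=U_1\cup\bigcup_ix_iH_{4\theta},
\]
which is thin because it lies in $U_2H_{4\theta}$.

To check separation, suppose $\lam_2(gh)=\lam_2(g')$, where $h\in H_{2\theta}$, $g\in p_Y(W_2)$, $g'\in p_{Y'}(W_2)$ and $Y,Y'\in W_2$. If $Y,Y'\in W$, then $Lgh=Lg'$ by (A1). If exactly one of them lies in $W$, then some $x_i$ belongs to $U_1H_{6\theta}$, which is impossible. If neither does, write $g=\ell g_ik$ and $g'=\ell'g_jk'$, with $\ell,\ell'\in L$ and $k,k'\in H_{4\theta}$. Then $x_ikhk'^{-1}=x_j$ and $khk'^{-1}\in H_{10\theta}\sub H_r$. So $i=j$, and $\Phi$-freeness gives $kh=k'$. Again $Lgh=Lg'$.

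\medskip\noindent{\bf Stage 4.} Apply Proposition \ref{fold} to $(L,W_2,\lam_2)$. The resulting labelling $(L',W',\lam')$ has footprint contained in $U_3$, so it satisfies (A1)--(A4). Also $V\in W'$ and $x\in\im(\lam')$.

Suppose $W'=\C$. Then the nonempty set $p_{Y_1}(W')$ is invariant under the stabiliser of $Y_1$ in $\Ga$, which is transitive on $Y_1$. So it contains $g_1h_0$, and $x_1h_0\in U_3$. Since $x_1\notin U_1H_r$, this means that $x_1h_0k^{-1}=x_i$ for some $i$ and some $k\in H_{4\theta}$. As $h_0k^{-1}\in H_r$, we get $i=1$ and then $h_0=k$. This contradicts $|h_0|>4\theta$, so (A5) holds.
\end{proof}

\begin{thm}\label{main}
Every hyperbolically embedded subgroup $H$ of a countable group $\Ga$ has the extension property. If $H$ is infinite and proper, and $X$ is countably infinite, then the extended action on $X$ can be chosen transitive.
\end{thm}

\begin{proof}
By Lemma \ref{countable}, we need only consider countably infinite $X$. The case $H=\Ga$ is trivial. If $H$ is finite, take $\Phi=H\sm\{1\}$. Then $X$ consists of countably infinitely many free orbits, so it is isomorphic to $\Ga\times\N$ as an $H$-set, and the action extends.

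Now let $H$ be infinite and proper, with $\Phi$ as above. Choose $x_0\in X$, let $L_0$ be its stabiliser in $H$, and define $\lam_0(h)=x_0h$. The labelling $(L_0,\{H\},\lam_0)$ is admissible: (A1) and (A5) are clear, (A2) follows from (\ref{proj}.1), (A3) follows from Lemma \ref{twocosets}, and the footprint is empty.

By Lemma \ref{connected}, we may list $\C$, starting with $H$, so that each later coset is adjacent to an earlier one. List $X$ as well. Apply Proposition \ref{grow} repeatedly. At the $n$th step, let $x$ be the $n$th point of $X$, and let $V$ be the first coset not yet labelled, which exists by (A5). The union of the resulting chain is a labelling $(L,\C,\lam)$ that satisfies (A1) and has $\lam(\Ga)=X$. Hence $Lg\mapsto\lam(g)$ is an $H$-equivariant bijection from the set of right cosets of $L$ to $X$. Transporting the action of $\Ga$ along this bijection gives the required extension.
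\end{proof}

\begin{rem}
Growing a set of cosets together with a subgroup is modelled on the windmill arguments of \cite{DGO,BDDKPS}. There, the subgroup is generated by elements that fix cosets. Here it must also identify different cosets, and may end up transitive on $\C$; the thin footprint is what leaves room for these identifications. Building a point stabiliser in stages is also the method of \cite{HO}.
\end{rem}

\begin{rem}
Let $N$ be a normal subgroup of $H$ that misses $\Phi$. Applied to the $H$-set $(H/N)\times\N$, Theorem \ref{main} gives a normal subgroup of $\Ga$ that meets $H$ exactly in $N$. So the injectivity statement of the Dehn filling theorem \cite{OsinFill,GM,DGO}, for countable groups, comes from the case in which all point stabilisers coincide.
\end{rem}

\section{Systems of equations in $\SX$}\label{sect:eq}

We next show that Theorem \ref{main} is sharp for quasiconvex subgroups of torsion-free hyperbolic groups, and interpret this in terms of equations. A subgroup $H\leq\Ga$ is \emph{malnormal} if $H\cap g^{-1}Hg=\{1\}$ for all $g\in\Ga\sm H$. We use the standard fact that each nontrivial element of a torsion-free hyperbolic group lies in a malnormal infinite cyclic subgroup.

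\begin{thm}\label{malnormal}
A quasiconvex subgroup $H$ of a torsion-free hyperbolic group $\Ga$ has the extension property if and only if it is malnormal.
\end{thm}

\begin{proof}
If $H$ is malnormal, then $\Ga$ is hyperbolic relative to $H$ \cite[Theorem 7.11]{Bow}. So $H$ is hyperbolically embedded \cite[Proposition 4.28]{DGO}, and Theorem \ref{main} applies.

Conversely, let $\Phi$ witness the extension property. Suppose $1\neq u\in H$ and $g^{-1}ug\in H$. We must show that $g\in H$. Let $\la z\ra$ be a malnormal cyclic subgroup of $\Ga$ containing $u$, and write $\la z\ra\cap H=\la z^k\ra$ with $k\geq1$. Distinct powers of $z$ are not conjugate. So we may choose a positive multiple $n$ of $k$ such that no element of $\Phi$ is conjugate into $N=\la z^{kn}\ra$. Let $X$ consist of the right cosets of $N$ in $H$, together with one free $H$-orbit. The action of $H$ on this infinite set is $\Phi$-free, so it extends to $\Ga$.

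If a nontrivial power of $z^k$ fixes $Nh$, then $h\in\la z\ra\cap H$ by malnormality. Hence $z^k$ has exactly one finite cycle on $X$, and its length is $n$. The element $z$ preserves this set of $n$ points, and its $k$th power acts there as an $n$-cycle. So $z$ acts there as an $n$-cycle, and $\gcd(k,n)=1$. Thus $k=1$, and $z\in H$.

Finally, $u^n$ fixes the point $N$, so the nontrivial element $g^{-1}u^ng$ of $H$ also fixes a point. This point has the form $Nh$ with $h\in H$, so $hg^{-1}u^ngh^{-1}\in\la z\ra$. Malnormality of $\la z\ra$ gives $gh^{-1}\in\la z\ra\leq H$, whence $g\in H$.
\end{proof}

Say that a tuple $(\pi_1,\ldots,\pi_k)$ of permutations has \emph{girth greater than $m$} if no nonempty reduced group word of length at most $m$, evaluated at the tuple, has a fixed point.

\begin{cor}\label{words}
For elements $w_1,\ldots,w_k$ of a finitely generated free group $F$, the following are equivalent.
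\begin{itemize}
\item[\emph{(i)}] There is an $m$ such that the system $w_1=\pi_1,\ldots,w_k=\pi_k$ has a solution in $\SX$ whenever $X$ is infinite and $(\pi_1,\ldots,\pi_k)\in\SX^k$ has girth greater than $m$.
\item[\emph{(ii)}] The elements $w_1,\ldots,w_k$ freely generate a malnormal subgroup of $F$.
\end{itemize}
\end{cor}

\begin{proof}
Applying (i) to the regular action of a free group of rank $k$ shows that the $w_i$ freely generate a subgroup $H$. Given this, (i) says exactly that $H$ has the extension property. Finitely generated subgroups of $F$ are quasiconvex, so Theorem \ref{malnormal} applies.
\end{proof}

\begin{rem}
Condition (ii) is decidable; see \cite{BMR}. For $k=1$ it says that $w_1$ is nontrivial and not a proper power, and then no girth condition is needed \cite{Lyn,DM}. For $k=2$ it cannot be omitted. For example, a check of the Stallings graph shows that $a$ and $bab^{-1}cac^{-1}$ freely generate a malnormal subgroup of the free group on $a,b,c$, yet the second word is trivial whenever the first is. We do not classify the systems that are solvable for all right-hand sides, but the next section constructs such systems in every countable acylindrically hyperbolic group.
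\end{rem}

\section{Universal sequences for $\SX$ and $\PX$}\label{sect:univ}

To remove the restriction on fixed points, we place an arbitrary pair of permutations inside a $\Phi$-free action of a larger free group.

\begin{lemma}\label{hide}
Let $H$ be free of rank $4$, and let $\Phi\sub H\sm\{1\}$ be finite. There exist $a,b\in H$ such that, for every countably infinite $X$ and all $\sigma,\tau\in\SX$, there is a $\Phi$-free action of $H$ on $X$ in which $a$ acts as $\sigma$ and $b$ acts as $\tau$.
\end{lemma}

\begin{proof}
Let $s,t,u,v$ be a basis of $H$, and put
\[
a=u\,st\,st^2\cdots st^m\qquad\text{and}\qquad b=v\,st^{m+1}st^{m+2}\cdots st^{2m}.
\]
These words have length at least $m^2/2$. A piece, in the sense of small cancellation theory, contains no $u^{\pm1}$, no $v^{\pm1}$ and no subword $(st^js)^{\pm1}$, so it has length at most $4m+1$. For large $m$, therefore, $\{a,b\}$ satisfies $C'(1/6)$. By Greendlinger's Lemma \cite[Chapter V]{LS}, every nontrivial element of its normal closure then has length greater than $m^2/4$. Fix $m$ so large that this normal closure misses $\Phi$.

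The elements $s,t,a,b$ also form a basis of $H$. Choose $n\geq1$ greater than the length, in this basis, of each element of $\Phi$. Let $F=\la s,t\ra$, and let $w\mapsto\overline w$ be the homomorphism $H\to F$ given by
\[
\overline s=s^n,\qquad\overline t=t^n,\qquad\overline a=\overline b=1.
\]
Its kernel is the normal closure of $\{a,b\}$. So for $w\in\Phi$, the image $\overline w$ is a nontrivial element of $\la s^n,t^n\ra$, and all its conjugates in $F$ have length at least $n$.

Now let $X,\sigma,\tau$ be given. Write $X$ as the union of a strictly increasing chain of nonempty finite sets $X_0\subset X_1\subset\cdots$ with $X_i\sigma^{\pm1}\cup X_i\tau^{\pm1}\sub X_{i+1}$. The \emph{level} of $x$ is the least $i$ with $x\in X_i$. Each of $\sigma^{\pm1},\tau^{\pm1}$ changes levels by at most $1$. Choose a sequence $f_0,f_1,\ldots$ in which every element of $F$ occurs infinitely often, and in which each $f_{i+1}f_i^{-1}$ has length at most $1$. Define $\omega:X\to F$ by sending the points of level $i$ to $f_i$.

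All fibres of $\omega$ are countably infinite. So we may let $s$ and $t$ act as permutations of $X$ satisfying $\omega(xs)=\omega(x)s^n$ and $\omega(xt)=\omega(x)t^n$. Let $a$ and $b$ act as $\sigma$ and $\tau$. Each of $a^{\pm1},b^{\pm1}$ multiplies $\omega(x)$ on the \emph{left} by an element of length at most $1$. Hence, for $w\in\Phi$ and $x\in X$,
\[
\omega(xw)=e\,\omega(x)\,\overline w
\]
for some $e\in F$ of length less than $n$. If $xw=x$, then $\overline w$ is conjugate to $e^{-1}$, which is impossible. So the action is $\Phi$-free.
\end{proof}

\begin{thm}\label{universal}
Let $\Ga$ be a countable acylindrically hyperbolic group. There are elements $\gamma_n\in\Ga$ $(n\in\N)$ such that the following hold for every infinite set $X$.
\begin{itemize}
\item[\emph{(i)}] For every sequence $(\pi_n)$ in $\SX$, there is a homomorphism $\rho:\Ga\to\SX$ with $\rho(\gamma_n)=\pi_n$ for all $n$.
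\item[\emph{(ii)}] There are $\alpha,\beta\in\PX$ such that, for every sequence $(\xi_n)$ in $\PX$, there is a homomorphism $\rho:\Ga\to\SX$ with $\alpha\rho(\gamma_n)\beta=\xi_n$ for all $n$.
\end{itemize}
\end{thm}

\begin{proof}
A suitable sequence in a quotient of $\Ga$ lifts to one in $\Ga$. So by Theorem \ref{freesub}, we may assume that $\Ga$ has a hyperbolically embedded free subgroup $H$ of rank $4$. Take $\Phi$ from Theorem \ref{main}, then $a,b$ from Lemma \ref{hide}, and put $\gamma_n=w_n(a,b)$, with $w_n$ as in Theorem \ref{galvin}.

Given $(\pi_n)$, choose $\sigma,\tau\in\SX$ with $w_n(\sigma,\tau)=\pi_n$ for all $n$. By Lemma \ref{countable}, $X$ is a disjoint union of countably infinite sets that are invariant under the group generated by $\sigma$ and $\tau$. On each of these sets, Lemma~\ref{hide} gives a $\Phi$-free action of $H$ in which $a,b$ act as $\sigma,\tau$, and Theorem \ref{main} extends it to $\Ga$. Together these actions give $\rho:\Ga\to\SX$ with $\rho(a)=\sigma$ and $\rho(b)=\tau$. This proves (i), and (ii) follows by Proposition \ref{east}(i).
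\end{proof}

\begin{cor}\label{kazhdan}
If $X$ is infinite, then every countable subset of $\SX$ is contained in a finitely generated subgroup with Kazhdan's property \emph{(T)}.
\end{cor}

\begin{proof}
Apply Theorem \ref{universal} to a non-elementary hyperbolic group with property (T), such as a cocompact lattice in $\operatorname{Sp}(2,1)$. Property (T) passes to quotients.
\end{proof}

In the next statement, an exponent $\infty$ imposes no relation, and $1/\infty=0$.

\begin{cor}\label{triangle}
Let $X$ be infinite and let $l,m,n\in\{2,3,\ldots,\infty\}$. The following are equivalent.
\begin{itemize}
\item[\emph{(i)}] Every countable subset of $\SX$ lies in a subgroup generated by two permutations $\sigma,\tau$ with $\sigma^l=\tau^m=(\sigma\tau)^n=1$.
\item[\emph{(ii)}] $\frac1l+\frac1m+\frac1n<1$.
\end{itemize}
\end{cor}

\begin{proof}
If (ii) holds, then the triangle group with these relations is a non-elementary hyperbolic group, and Theorem \ref{universal} applies. Otherwise it is virtually abelian, so none of its quotients contains a free group of rank $2$. But $\SX$ contains such a group, so (i) fails.
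\end{proof}

\begin{rem}
If the $\pi_n$ list the regular representation of a countably infinite group, then Theorem \ref{universal} recovers the SQ-universality of $\Ga$ \cite{Ols,DGO}. If they list the transpositions of a countably infinite set, we obtain a quotient of $\Ga$ that has the finitary symmetric group as a normal subgroup. The latter action is highly transitive but, unlike those of \cite{HO}, it is not claimed to have finite kernel.
\end{rem}

\section{Sierpi\'nski rank of $\PX$}\label{sect:SR}

We finish by confirming the prediction in \cite[Remark 39]{East}. As in Banach's argument \cite{Ban} and its adaptations in \cite{HP,EastPB}, one generator is a shift, and the other stores several maps on successive levels. The extra point for $\PX$ is that the shift must carry nontrivial lower blocks. We put these where the second generator is undefined.

\begin{thm}\label{SR}
If $X$ is infinite, then there is an $\alpha\in\PX$ such that every countable subset of $\PX$ lies in the subsemigroup generated by $\alpha$ and one further element. In particular, $\SR(\PX)=2$.
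\end{thm}

\begin{proof}
We may assume that $X=(Y\sqcup Z)\times\N$, where $|Y|=|Z|=|X|$. Let $\phi:X\to X$ be the shift $(y,k)\mapsto(y,k+1)$. Obtain $\alpha$ from $\phi$ by joining the lower singletons indexed by $Y\times\{0\}$ into pairs. Let $f_1$ be a partial transformation as in Proposition \ref{east}(ii), so that $\SX\cup\{\alpha,f_1\}$ generates $\PX$.

Let $\Sigma\sub\PX$ be countable. Only countably many permutations are needed to express the elements of $\Sigma$ in these generators. By Corollary \ref{triangle}, they lie in a group generated by two permutations $f_2,f_3$ of finite order. Hence $\Sigma$ lies in the semigroup generated by $\alpha,f_1,f_2,f_3$.

Fix a bijection $\psi:X\to Z$, and define a partial transformation $\beta$ by
\[
(x\phi^4)\beta=(x\psi,0)\qquad\text{and}\qquad(x\psi,k)\beta=xf_k\quad(k=1,2,3).
\]
Here $x$ ranges over $X$, the second rule applies when $xf_k$ is defined, and $\beta$ is undefined elsewhere. The first rule concerns only levels $4$ and above, so the rules do not conflict.

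Let $1\leq k\leq4$. The partition $\alpha^k$ differs from $\phi^k$ only in that the lower points indexed by $Y\times\{0,\ldots,k-1\}$ are joined into pairs. The corresponding upper points of $\beta$ are singletons, so these pairs disappear in the product $\alpha^k\beta$. Thus $\alpha^k\beta$ is the partial transformation $\phi^k\beta$. In particular, $\alpha^4\beta$ is the injection $x\mapsto(x\psi,0)$, and therefore
\[
\alpha^4\beta\,\alpha^k\beta=f_k\qquad\text{for $k=1,2,3$.}
\]
So $\Sigma$ lies in the semigroup generated by $\alpha$ and $\beta$. Finally, $\SR(\PX)>1$ because $\PX$ is not commutative.
\end{proof}

\begin{cor}
Let $X$ be infinite and $\Sigma\sub\PX$. If $\PX$ is generated by $\Sigma$ and countably many further elements, then it is generated by $\Sigma$ and two further elements. \qed
\end{cor}

By \cite[Theorem 12]{East}, two further elements are needed when $\Sigma=\SX$.

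{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ban} S. Banach, Sur un th\'eor\`eme de M. Sierpi\'nski, \emph{Fund. Math.} 25 (1935), 5--6.

\bibitem{BMR} G. Baumslag, A. Myasnikov and V. Remeslennikov, Malnormality is decidable in free groups, \emph{Internat. J. Algebra Comput.} 9 (1999), 687--692.

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 122 (2015), 1--64.

\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto, Acylindrical actions on projection complexes, \emph{Enseign. Math.} 65 (2019), 1--32.

\bibitem{BDDKPS} M. Bestvina, R. Dickmann, G. Domat, S. Kwak, P. Patel and E. Stark, Free products from spinning and rotating families, \emph{Enseign. Math.} 69 (2023).

\bibitem{Bow} B. H. Bowditch, Relatively hyperbolic groups, \emph{Internat. J. Algebra Comput.} 22 (2012), 1250016.

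\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} 245 (2017), no.~1156.

\bibitem{DM} R. Dougherty and J. Mycielski, Representations of infinite permutations by words (II), \emph{Proc. Amer. Math. Soc.} 127 (1999), 2233--2243.

\bibitem{East} J. East, Infinite partition monoids, \emph{Internat. J. Algebra Comput.} 24 (2014), 429--460; arXiv:1404.2657.

\bibitem{EastPB} J. East, Idempotents and one-sided units in infinite partial Brauer monoids, \emph{J. Algebra} 534 (2019), 427--482.

\bibitem{Gal} F. Galvin, Generating countable sets of permutations, \emph{J. London Math. Soc.} (2) 51 (1995), 230--242.

\bibitem{GM} D. Groves and J. F. Manning, Dehn filling in relatively hyperbolic groups, \emph{Israel J. Math.} 168 (2008), 317--429.

\bibitem{Hull} M. Hull, Small cancellation in acylindrically hyperbolic groups, \emph{Groups Geom. Dyn.} 10 (2016), 1077--1119.

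\bibitem{HOq} M. Hull and D. Osin, Induced quasicocycles on groups with hyperbolically embedded subgroups, \emph{Algebr. Geom. Topol.} 13 (2013), 2635--2665.

\bibitem{HO} M. Hull and D. Osin, Transitivity degrees of countable groups and acylindrical hyperbolicity, \emph{Israel J. Math.} 216 (2016), 307--353.

\bibitem{HJMP} J. Hyde, J. Jonu\v sas, J. D. Mitchell and Y. H. P\'eresse, Sets of universal sequences for the symmetric group and analogous semigroups, \emph{Proc. Amer. Math. Soc.} 148 (2020), 1917--1931.

\bibitem{HP} J. Hyde and Y. P\'eresse, Sierpi\'nski rank of the symmetric inverse semigroup, arXiv:1211.6284.

\bibitem{Lyn} R. C. Lyndon, Words and infin permutations, in \emph{Mots}, Herm\`es, Paris, 1990, 143--152.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Ols} A. Yu. Olshanskii, The SQ-universality of hyperbolic groups, \emph{Sb. Math.} 186 (1995), 1199--1211.

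\bibitem{OsinFill} D. Osin, Peripheral fillings of relatively hyperbolic groups, \emph{Invent. Math.} 167 (2007), 295--326.

\bibitem{Osin} D. Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 368 (2016), 851--888.

\bibitem{Sch} F. M. Schneider, On unit groups of purely infinite rings, arXiv:2610.29712.

\bibitem{Sie} W. Sierpi\'nski, Sur les suites infinies de fonctions d\'efinies dans les ensembles quelconques, \emph{Fund. Math.} 24 (1935), 209--212.

\end{thebibliography}
}

\end{document}
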